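\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abschnitt}[1]{\par\vspace{0.9cm}\refstepcounter{section}%
\centerline{\large\bf\thesection. #1}\nopagebreak\vspace{0.5cm}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\pcite}[2]{\textbf{\cite[\textnormal{#1}]{#2}}}
\newcommand{\eop}{\hfill$\blacksquare$\par\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Val}{\mathbf{Val}}

\begin{document}

\sloppy

\begin{center}
{\Large\bf A Short Proof of the Integral Representation\\[0.15cm] of Even Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\noindent {\bf Abstract.} An elementary proof is given of the theorem of Schuster and Wannerer which represents smooth, even, translation invariant, and rotation equivariant Minkowski valuations by area measures. The generating function is defined by a closed formula, and the representation has to be checked for only one body, a disk. The only structure theorem for valuations that is needed is Klain's characterization of volume, whose proof is included.}
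\end{quote}

\abschnitt{Introduction}

Let $\K^n$ be the space of convex bodies in $\R^n$. An operator $\Phi:\K^n\to\K^n$ is called a \emph{Minkowski valuation} if the Minkowski sums $\Phi K+\Phi L$ and $\Phi(K\cup L)+\Phi(K\cap L)$ agree for all $K,L\in\K^n$ with convex union. Work initiated by Ludwig \bcite{Lud05} has shown that few such operators are compatible with linear maps. Those which are translation invariant and commute with rotations form an infinite dimensional cone, and one tries to describe them by integral formulas. This was first done by Schneider \bcite{Sch74} and Kiderlen \bcite{Kid06} in degree $1$ and by Schuster \bcite{Schu07} in degree $n-1$. Schuster and Wannerer \bcite{SW15} then proved that, in every degree, the smooth even operators of this kind arise by integrating a function of one variable against an area measure.

Their proof starts from the Crofton formula of \bcite{Schu10}, which depends on Alesker's irreducibility theorem \bcite{Ale01} and on the Alesker--Bernstein theorem \bcite{AB04}. It continues with the decomposition of functions on Grassmannians under $\SO(n)$ and with results of Goodey and Zhang \bcite{GZ98} on Radon and cosine transforms. Extensions beyond the smooth even case were obtained in \bcite{SW18} and by Knoerr \bcite{Kno24}.

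The simplest proof known to us, and the closest to ours, is due to Brauner, Hofst\"atter, and Ortega-Moreno \bcite{BHO25}. It avoids the irreducibility theorem. These authors establish a version of the Klain--Schneider theorem for $\SO(n-1)$ invariant valuations, which reduces the problem in degree $i$ to a subspace of dimension $i+1$. There the valuation is an integral against the surface area measure (cf.\ McMullen \bcite{McM80}). Its kernel, once known to be smooth, is extended to $S^{n-1}$ with the help of a formula for spherical liftings of area measures and an integral transform of Abel type.

In this article we show that for the theorem of \bcite{SW15} all of these steps except the Abel transform can be dropped. In place of all bodies in a subspace of dimension $i+1$, we use a single $i$-dimensional disk $D$. The function to be transformed is then the support function of $\Phi D$. No representation theorem is needed to produce it, and its smoothness on the sphere is part of the hypothesis. The transform is inverted by one formula, valid in all dimensions and degrees, which can be checked on monomials. The shortcut depends on evenness, so it does not recover the results of \bcite{BHO25} on odd valuations.

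The general plan of matching a valuation on lower dimensional bodies and then appealing to a theorem on simple valuations is Klain's \bcite{Kla95,Kla00}. Before \bcite{BHO25}, it was combined with Abel inversion by Colesanti, Ludwig, and Mussnig \bcite{CLM23} for valuations on convex functions. Up to a factor, $\Phi D$ is the Klain body of \bcite{Schu10,SW15}; see also \bcite{BHO24}. The inversion formula is a form of a known identity for Erd\'elyi--Kober integrals, see Rubin \pcite{Lemma 2.3}{Rub13}. Our contribution is the short route from these ideas to the theorem.

\abschnitt{Statement of principal results}

Throughout, $n\geq 3$, $1\leq i\leq n-1$, and $m=n-i$. We write $h(K,\cdot)$ for the support function of $K\in\K^n$, $S_i(K,\cdot)$ for its area measure of order $i$, and $\kappa_j$ for the volume of the unit ball in $\R^j$. A map $\Phi$ on $\K^n$ is \emph{even} if $\Phi(-K)=\Phi K$, and of \emph{degree} $i$ if $\Phi(\lambda K)=\lambda^i\Phi K$ for $\lambda>0$. Continuity refers to the Hausdorff metric. \emph{Smooth} Minkowski valuations, which are in particular continuous, are defined in Section 4.

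We identify $\R^m$ with the span of the basis vectors $e_1,\ldots,e_m$ of $\R^n$. Its unit sphere $S^{m-1}$ carries the Hausdorff measure $dv$ of dimension $m-1$ (counting measure if $m=1$). Let $E$ be the orthogonal complement of $\R^m$ and let $D$ be the unit ball of $E$. The \emph{profile} of a Minkowski valuation $\Phi$ of degree $i$ is the function
\[f(t)=h\big(\Phi D,\;te_1+\sqrt{1-t^2}\,e_n\big),\qquad t\in[-1,1].\]

\begin{satz}\label{main}
Suppose that the Minkowski valuation $\Phi:\K^n\to\K^n$ is smooth, even, translation invariant, $\SO(n)$ equivariant, and of degree $i$. Then exactly one even function $g\in C([-1,1])$ satisfies
\begin{equation}\label{rep}
h(\Phi K,u)=\int_{S^{n-1}}g(u\cdot v)\,dS_i(K,v)
\end{equation}
for all $K\in\K^n$ and $u\in S^{n-1}$. It belongs to $C^\infty([-1,1])$ and is given in terms of the profile $f$ of $\Phi$ by
\begin{equation}\label{formula}
g(t)=\frac{\binom{n-1}{i}}{4\kappa_i(2\pi)^{m-1}}\,\frac{d^{m-1}}{dt^{m-1}}\left(t^{m-1}\int_{S^{m-1}}f(tv_1)\,|v_1|\,dv\right).
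\end{equation}
\end{satz}

This contains the main result of Schuster and Wannerer \pcite{Theorem 3}{SW15}, where $g$ is asserted to lie in $C^\infty((-1,1))\cap C([-1,1])$. The proof is given in Sections 3 to 5. It uses no representation theory and, in view of the Appendix, no spherical harmonics.

Spherical Crofton measures, on which the original proof was built, play no part in ours. In Section 6, where their definition is recalled, we show that the facts about them used in \bcite{SW15} also follow from evaluation at $D$:

\begin{satz}[\cite{Schu10,SW15}]\label{crofton}
Every $\Phi$ as in Theorem \ref{main} has a spherical Crofton measure with smooth density. If a Minkowski valuation of degree $i$, smooth or not, has a spherical Crofton measure $\mu$, then $\mu$ is unique and $u\mapsto\int_{S^{n-1}}|u\cdot z|\,d\mu(z)$ is the support function of an $\mathrm{O}(i)\times\mathrm{O}(n-i)$ invariant convex body.
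\end{satz}

\abschnitt{An integral transform on the interval}

This section contains the two facts from calculus that we need. The first is a variant of Whitney's theorem on even functions \bcite{Whi43}.

\begin{lem}\label{whitney}
If $f:[-1,1]\to\R$ is such that $\alpha\mapsto f(\cos\alpha)$ is smooth on $\R$, then $f\in C^\infty([-1,1])$.
\end{lem}

\noindent{\it Proof.} Every such $f$ is continuous on $[-1,1]$. The function $w(\alpha)=f(\cos\alpha)$ is even and $2\pi$-periodic, so $w'$ vanishes at the zeros of the sine, which are simple. Hence $-w'(\alpha)/\sin\alpha$ extends to a smooth, even, $2\pi$-periodic function, which we write as $f_1(\cos\alpha)$. Then $f_1$ again satisfies the hypothesis, and $f'=f_1$ on $(-1,1)$. By the mean value theorem, $f'=f_1$ at $\pm1$ as well. The claim follows by induction.\eop

For $g\in C([-1,1])$ and $f\in C^{m-1}([-1,1])$, define
\begin{gather*}
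(Ag)(t)=\int_{S^{m-1}}g(tv_1)\,dv,\qquad
(\widetilde Ag)(t)=\frac{1}{4(2\pi)^{m-1}}\int_{S^{m-1}}g(tv_1)\,|v_1|\,dv,\\
(Tf)(t)=\frac{d^{m-1}}{dt^{m-1}}\Big(t^{m-1}(\widetilde Af)(t)\Big).
\end{gather*}
For $m\geq2$, the restriction of $A$ to even functions is a multiple of the transform $\pi_{m-1,\mathbb{B}}$ of \bcite{BHO25}.

\begin{lem}\label{abel}
The transform $A$ is injective on even continuous functions. If $f\in C^\infty([-1,1])$ is even, then $Tf$ is even and smooth on $[-1,1]$, and $ATf=f$.
\end{lem}

\noindent{\it Proof.} Integrating $|x_1|^pe^{-|x|^2}$ over $\R^m$ in Cartesian and in polar coordinates gives
\[M_p:=\int_{S^{m-1}}|v_1|^p\,dv=2\pi^{\frac{m-1}{2}}\,\frac{\Gamma(\frac{p+1}{2})}{\Gamma(\frac{p+m}{2})},\qquad p=0,1,2,\ldots\]
By the duplication formula $\Gamma(\frac x2)\Gamma(\frac{x+1}{2})=2^{1-x}\sqrt\pi\,\Gamma(x)$, we have
\[M_pM_{p+1}=4(2\pi)^{m-1}\frac{p!}{(p+m-1)!}.\]
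With $(Ig)(t)=\int_0^tg(s)\,ds$, this says that
\begin{equation}\label{key}
t^{m-1}(\widetilde AAg)(t)=(I^{m-1}g)(t)
\end{equation}
for $g(t)=t^p$ with $p$ even. Both sides are bounded linear operators on $C([-1,1])$, so by Weierstrass approximation (\ref{key}) holds for every even continuous $g$. Differentiating $m-1$ times, we see that $Ag$ determines $g$, and that $TAf=f$ for even smooth $f$.

By the Leibniz rule, $T$ is a linear combination of the operators $t^j\frac{d^j}{dt^j}\widetilde A$. Both $\widetilde A$ and $t^j\frac{d^j}{dt^j}$ preserve the even smooth functions. They also commute with $A$, by Fubini's theorem and by differentiation under the integral sign, respectively. Thus $Tf$ is even and smooth, and $ATf=TAf=f$.\eop

\abschnitt{Even valuations and disks}

Here we recall what is needed about area measures and valuations; a general reference is Schneider's book \bcite{Sch14}.

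The map $K\mapsto S_i(K,\cdot)$ is a weakly continuous, translation invariant, $\mathrm{O}(n)$ equivariant valuation of degree $i$. For a polytope $P$ and a Borel set $\omega\subseteq S^{n-1}$,
\[S_i(P,\omega)=\binom{n-1}{i}^{-1}\sum_F\vol_i(F)\,\mathcal{H}^{m-1}(N(P,F)\cap\omega),\]
where $F$ runs through the $i$-faces of $P$ and $N(P,F)$ is the normal cone at $F$ (see \pcite{Section 4.2}{Sch14}). An $i$-dimensional polytope in $E$ has one $i$-face, with normal cone $\R^m$. Approximating $D$ by such polytopes, we obtain
\begin{equation}\label{disk}
S_i(D,\omega)=c\,\mathcal{H}^{m-1}(S^{m-1}\cap\omega),\qquad\mbox{where } c=\kappa_i\binom{n-1}{i}^{-1}.
\end{equation}

Let $\Val$ be the Banach space of continuous translation invariant real valued valuations on $\K^n$, with $\|\varphi\|$ the supremum of $|\varphi(K)|$ over all $K$ in the unit ball. Its even elements of degree $i$ form the subspace $\Val_i^+$. Following \bcite{Ale03,Schu10}, a continuous, translation invariant, $\SO(n)$ equivariant Minkowski valuation $\Phi$ is called \emph{smooth} if, for $\varphi(K)=h(\Phi K,e_1)$, the map
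\[\mathrm{GL}(n)\to\Val,\qquad\eta\mapsto\varphi(\eta^{-1}\,\cdot\,),\]
is infinitely differentiable. Evaluation at $D$ is a bounded linear functional on $\Val$, and $\varphi(\vartheta^{-1}D)=h(\Phi D,\vartheta e_1)$ for $\vartheta\in\SO(n)$. Hence, for smooth $\Phi$,
\begin{equation}\label{smooth}
h(\Phi D,\cdot)\in C^\infty(S^{n-1}).
\end{equation}

A valuation on $\K^d$ is \emph{simple} if it vanishes on all bodies of dimension less than $d$. A proof of the following classical result is given in the Appendix.

\begin{theorem}[Klain \cite{Kla95}]\label{klain}
For $d\geq1$, every continuous, translation invariant, even, simple valuation $\psi:\K^d\to\R$ is a constant multiple of $\vol_d$.
\end{theorem}

The next lemma is Klain's injectivity argument from \bcite{Kla00}, applied to an equivariant family of valuations.

\begin{lem}\label{onebody}
Let $\psi_u\in\Val_i^+$, $u\in S^{n-1}$, satisfy $\psi_{\vartheta u}(\vartheta K)=\psi_u(K)$ for all $\vartheta\in\SO(n)$ and $K\in\K^n$. If $\psi_u(D)=0$ for all $u$, then $\psi_u=0$ for all $u$.
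\end{lem}

\noindent{\it Proof.} We show by induction on $d$ that $\psi_u$ vanishes on bodies of dimension at most $d$. For $d=0$ this follows from homogeneity and translation invariance. Let $F$ be a subspace of dimension $d\geq1$. By the induction hypothesis and Theorem \ref{klain}, $\psi_u=\lambda\,\vol_d$ on the bodies in $F$, for some $\lambda\in\R$. If $d\neq i$, then $\lambda=0$ by homogeneity. If $d=i$, then $F=\vartheta E$ for some $\vartheta\in\SO(n)$, and $\lambda\kappa_i=\psi_u(\vartheta D)=\psi_{\vartheta^{-1}u}(D)=0$.\eop

\abschnitt{Proof of the main result}

We now solve (\ref{rep}) for $K=D$ and then apply Lemma \ref{onebody}. The orthogonal projection of $u\in\R^n$ onto $\R^m$ is denoted by $u'$.

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{main}.} Let $u,w\in S^{n-1}$ with $|u'|=|w'|$. Then $\vartheta u=w$ for some $\vartheta\in\mathrm{O}(n)$ with $\vartheta D=D$. Since $n\geq3$, one of $E$ and $\R^m$ contains a unit vector orthogonal to $u$. The reflection along this vector fixes $u$ and preserves $D$, so we may take $\vartheta\in\SO(n)$. Equivariance gives $h(\Phi D,u)=h(\Phi D,w)$. Therefore the profile $f$ is even and
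\begin{equation}\label{lhs}
h(\Phi D,u)=f(|u'|),\qquad u\in S^{n-1}.
\end{equation}
In particular, $f(\cos\alpha)=h(\Phi D,\cos\alpha\,e_1+\sin\alpha\,e_n)$ for all $\alpha\in\R$. By (\ref{smooth}) and Lemma \ref{whitney}, $f\in C^\infty([-1,1])$.

On the other hand, by (\ref{disk}) and the $\mathrm{O}(m)$ invariance of $dv$, every even $g\in C([-1,1])$ satisfies
\begin{equation}\label{rhs}
\int_{S^{n-1}}g(u\cdot v)\,dS_i(D,v)=c\int_{S^{m-1}}g(u'\cdot v)\,dv=c\,(Ag)(|u'|).
\end{equation}
By (\ref{lhs}) and (\ref{rhs}), equation (\ref{rep}) holds for $K=D$ and all $u$ if and only if $c\,Ag=f$. By Lemma \ref{abel}, this has exactly one even continuous solution, namely the smooth function $g=c^{-1}Tf$, which is (\ref{formula}). For this $g$, the valuations
\[\psi_u(K)=h(\Phi K,u)-\int_{S^{n-1}}g(u\cdot v)\,dS_i(K,v)\]
are even, because $\Phi$ and $g$ are. They satisfy all assumptions of Lemma \ref{onebody}, so they vanish.\eop

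Smoothness of $\Phi$ entered only through its profile. The same proof gives (\ref{rep}) and (\ref{formula}), with continuous $g$, if $\Phi$ is merely continuous and $f\in C^{m-1}([-1,1])$.

\vspace{0.3cm}

\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] For $i=n-1$, continuity suffices and (\ref{formula}) reads $g=f/(2\kappa_{n-1})$. The projection body map has profile $\kappa_{n-1}|t|$, so $g(t)=|t|/2$ and (\ref{rep}) is Cauchy's projection formula.
\item[(b)] For $i=n-3$, formula (\ref{formula}) reduces to $g(t)=\frac{1}{4\pi c}\frac{d}{dt}(tf(t))$.
\end{enumerate}

\abschnitt{Spherical Crofton measures}

This last section is a complement and is not needed for Theorem \ref{main}. Let $G\cong\mathrm{O}(i)\times\mathrm{O}(n-i)$ be the stabilizer of $E$ in $\mathrm{O}(n)$. We write $\sigma$ and $d\vartheta$ for the invariant probability measures on $S^{n-1}$ and $\SO(n)$. A finite signed measure $\mu$ on $S^{n-1}$ is the image, under $\vartheta\mapsto\vartheta e_1$, of a unique measure $\tilde\mu$ on $\SO(n)$ that is right invariant under the stabilizer of $e_1$. For $K\in\K^n$, define a function $C_\mu K$ on $S^{n-1}$ by
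\[(C_\mu K)(\eta e_1)=\int_{\SO(n)}\vol_i(K|\eta\vartheta^{-1}E)\,d\tilde\mu(\vartheta),\qquad\eta\in\SO(n),\]
where $K|F$ is the orthogonal projection of $K$ onto $F$. This is the convolution $\vol_i(K|\,\cdot\,)\ast\mu$ of \bcite{SW15}. A \emph{spherical Crofton measure} of $\Phi$ is a $G$-invariant $\mu$ such that $h(\Phi K,\cdot)=C_\mu K$ for all $K$.

We use two classical facts (see \bcite{Gro96,Sch14}). The cosine transform $\mu\mapsto\int|u\cdot z|\,d\mu(z)$ is injective on even measures and bijective on even smooth functions. By the Cauchy--Kubota formula, the mean of $\vol_i(K|F)$ over the $i$-dimensional subspaces $F$ of $z^\perp$ is $\frac{\kappa_i}{2\kappa_{n-1}}\int|z\cdot v|\,dS_i(K,v)$ for $z\in S^{n-1}$.

\vspace{0.3cm}

\noindent{\it Proof of Theorem \ref{crofton}.} Put $b=m\kappa_m\kappa_i/(2\kappa_{n-1})$. We claim that every $G$-invariant $\mu$ satisfies
\begin{equation}\label{cos}
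(C_\mu D)(u)=bc\int_{S^{n-1}}|u\cdot z|\,d\mu(z).
\end{equation}
Both sides are weakly continuous in $\mu$, so we may assume that $d\mu=p\,d\sigma$, where $p(z)$ is a polynomial in $|z'|^2$. By Lemma \ref{abel}, $p(z)=\int_{S^{m-1}}q(z\cdot w)\,dw$ for an even smooth function $q$. Fix $w\in S^{m-1}$. If $\vartheta$ is uniformly distributed in $\SO(n)$, then $z=\vartheta w$ has distribution $\sigma$ and, given $z$, the subspace $\vartheta E$ is uniformly distributed in $z^\perp$. Hence
\begin{align*}
(C_\mu D)(u)&=\int_{S^{m-1}}\int_{\SO(n)}\vol_i(D|\vartheta E)\,q(u\cdot\vartheta w)\,d\vartheta\,dw\\
&=b\int_{S^{n-1}}\int_{S^{n-1}}q(u\cdot z)\,|z\cdot v|\,d\sigma(z)\,dS_i(D,v).
\end{align*}
The inner integral is symmetric in $u$ and $v$, since a reflection interchanges them. After interchanging $u$ and $v$ there, (\ref{cos}) follows from $\int q(v\cdot z)\,dS_i(D,v)=c\,p(z)$.

If $\mu$ is a spherical Crofton measure of $\Phi$, then by (\ref{cos}) its cosine transform is the support function of $(bc)^{-1}\Phi D$, and this body is $G$-invariant. As $\mu$ is even, it is unique.

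Finally, let $\Phi$ be as in Theorem \ref{main}. By (\ref{smooth}) and (\ref{lhs}), the function $(bc)^{-1}h(\Phi D,\cdot)$ is smooth and $G$-invariant. It is therefore the cosine transform of an even measure $\mu$ with smooth density, which is $G$-invariant by uniqueness. By (\ref{cos}), Lemma \ref{onebody} applies to $\psi_u(K)=h(\Phi K,u)-(C_\mu K)(u)$.\eop

\vspace{0.6cm}

\centerline{\large\bf Appendix}

\vspace{0.5cm}

For completeness we prove Theorem \ref{klain}. The argument is essentially Klain's \bcite{Kla95}. It relies on the well-known density statement below, which is usually derived from spherical harmonics and which we obtain by differentiating support functions of ellipsoids. Recall that a \emph{zonoid} is a limit of finite sums of segments.

\vspace{0.3cm}

\noindent{\bf Proposition A} \emph{The bodies $K$ such that $K+Z_1=Z_2$ for some zonoids $Z_1,Z_2$ include a dense subset of the origin-symmetric bodies in $\K^d$.}

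\vspace{0.2cm}

\noindent{\it Proof.} For $a\in\R^d$ and small $|s|$, let $\gamma_s$ be the centered Gaussian density with covariance matrix $\mathrm{Id}+s\,aa^{\mathsf T}$. Then
\[\int_{\R^d}|u\cdot x|\,\gamma_s(x)\,dx=\sqrt{2/\pi}\,\sqrt{1+s(a\cdot u)^2},\qquad u\in S^{d-1}.\]
Differentiating $k$ times at $s=0$ gives $(a\cdot u)^{2k}=\int|u\cdot x|\,\rho(x)\,dx$, where $\rho$ is a polynomial times $\gamma_0$. Splitting $\rho$ into its positive and negative parts expresses $(a\cdot u)^{2k}$ as a difference of support functions of zonoids. These powers span the even polynomials on $S^{d-1}$. Now, every origin-symmetric body is a limit of origin-symmetric bodies with smooth support function $h$ and positive radii of curvature. Such an $h$ is a $C^2$ limit of even polynomials, and those close enough to $h$ are support functions.\eop

\noindent{\it Proof of Theorem \ref{klain}.} A simple valuation is additive under dissections of polytopes (see \pcite{Section 6.2}{Sch14}). We use induction on $d$. For $d=1$, the function $t\mapsto\psi([0,t])$ is continuous and additive, hence linear. Let $d\geq2$. After subtracting a multiple of $\vol_d$, we may assume that $\psi([0,1]^d)=0$, and we must show that $\psi=0$.

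For a linear hyperplane $H$ and $v\notin H$, the valuation $K\mapsto\psi(K+[0,v])$ on the bodies in $H$ satisfies the assumptions of the theorem. So $\psi/\vol_d$ is constant on the $d$-dimensional prisms $K+[0,v]$ with $K\subseteq H$. In particular, its value on a parallelepiped $[0,v_1]+\cdots+[0,v_d]$ does not change if one $v_j$ is multiplied by a non-zero number. Nor does it change if $v_j$ is replaced by $v_j+v_k$, $k\neq j$, since this amounts to cutting off a wedge and translating it by $v_k$. These operations lead from the standard basis to any other. Thus $\psi$ vanishes on all parallelepipeds, and hence on all prisms.

If $P$ is a $d$-dimensional polytope, then $P+[0,v]$ is dissected into $P$ and prisms over some facets of $P$, so $\psi(P+[0,v])=\psi(P)$. By iteration and continuity, $\psi(K+Z)=\psi(K)$ for all $K\in\K^d$ and all zonoids $Z$. In particular, $\psi(Z)=\psi(\{0\})=0$. By Proposition A, $\psi$ vanishes on all centrally symmetric bodies.

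Let $\Delta$ be a simplex with vertices $0,v_1,\ldots,v_d$. The hyperplanes $\sum x_j=1$ and $\sum x_j=d-1$ cut the parallelepiped $\{\sum x_jv_j:0\leq x_j\leq1\}$ into $\Delta$, a translate of $-\Delta$, and a centrally symmetric piece (a segment if $d=2$). Therefore $2\psi(\Delta)=\psi(\Delta)+\psi(-\Delta)=0$. By triangulation $\psi$ vanishes on all polytopes, and by continuity on $\K^d$.\eop

\end{document}
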